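\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ov{\overline}
\newcommand\PP{\mathcal P_\Phi}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{cor*}{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\title{Root polytopes and barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be an irreducible finite crystallographic root system. Cellini and Marietti described the faces of the convex hull of $\Phi$ by means of the extended Dynkin diagram. We give a short proof of their description. It rests on one computation with the barycenter of a standard parabolic face, from which the diagram, the dimension, the stabilizer and the Weyl group orbit of the face are all read off.
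\end{abstract}

\maketitle

{\it Keywords:} Root polytope; Weyl group; Barycenter; Extended Dynkin diagram; Abelian ideal

\section{Introduction}

Let $\Phi$ be an irreducible, reduced, finite crystallographic root system spanning a Euclidean space $\mathcal E$ of dimension $n$, and let $W$ be its Weyl group. The \emph{root polytope} $\PP$ is the convex hull of $\Phi$. The purpose of this note is to give a simpler proof of the description of $\PP$ due to Cellini and Marietti, that is, of the three theorems and the corollary in the introduction of \cite{CM}.

The root polytope is a weight polytope. The faces of weight polytopes were classified up to $W$ by Vinberg \cite{V} and Casselman \cite{Ca}, and the classification is implicit in Satake \cite{S} and Borel--Tits \cite{BT}. The finer results of \cite{CM} were extended to highest weight modules by Khare \cite{Kh} and by Dhillon and Khare \cite{DK}, who also simplified the arguments in finite type. Li, Cao and Li \cite{LCL} adapted the method of \cite{CM} to all weight polytopes.

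Fix simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$, with dual basis $\breve\omega_1,\dots,\breve\omega_n$ and highest root $\theta=\sum m_i\alpha_i$. For $I\subseteq[n]=\{1,\dots,n\}$, put $\Pi_I=\{\alpha_i\mid i\in I\}$ and
$$F_I=\{x\in\PP\mid (x,\breve\omega_i)=m_i\text{ for all }i\in I\},\qquad V_I=F_I\cap\Phi .$$
The $F_I$ are the \emph{standard parabolic faces}; we count $F_\emptyset=\PP$ among them. Let $\widehat\Phi$ be the affine root system, with basis $\widehat\Pi=\{\alpha_0\}\cup\Pi$. We write $\Phi(\Sigma)$, $\widehat\Phi(\Sigma)$ and $W\la\Sigma\ra$ for the standard parabolic subsystems and subgroup attached to a set $\Sigma$ of simple roots. The first theorem concerns the roots in a face (see Propositions \ref{faces}--\ref{vertices}).

\begin{mainthm}\label{A}
Every $F_I$ is a face of $\PP$. If $I\ne\emptyset$, then $V_I$ is a principal abelian dual order ideal of $\Phi^+$. Furthermore:
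\begin{enumerate}
\item if $I\ne\emptyset$, there is a bijection from $V_I$ to the set of positive roots in $\widehat\Phi(\widehat\Pi\setminus\Pi_I)\setminus\Phi(\Pi\setminus\Pi_I)$, which matches the vertices of $F_I$ with the long roots of that set;
\item $F_I$ has $[W\la\Pi\setminus\Pi_I\ra:W\la(\Pi\setminus\Pi_I)\cap\theta^\perp\ra]$ vertices.
\end{enumerate}
\end{mainthm}

Label the nodes of the extended Dynkin diagram $0,1,\dots,n$. Let $S_I$ be the connected component of $0$ after the nodes of $I$ are deleted. Let $\ov I=[n]\setminus S_I$, and let $\partial I$ be the set of nodes outside $S_I$ that are adjacent to it. Finally, set
$$\mathcal I=\{I\subseteq[n]\mid \widehat\Phi(\widehat\Pi\setminus\Pi_I)\text{ is irreducible}\}.$$
The second theorem is proved in Section \ref{sec:bary}.

\begin{mainthm}\label{B}
For $I,J\subseteq[n]$, we have $F_J=F_I$ if and only if $\partial I\subseteq J\subseteq\ov I$. Furthermore:
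\begin{enumerate}
\item $\dim F_I=n-|\ov I|$;
\item $F_I$ has stabilizer $W\la\Pi\setminus\Pi_{\partial I}\ra$ in $W$;
\item the barycenter of $F_I$ is a linear combination of the $\breve\omega_i$, $i\in\partial I$, with strictly positive coefficients;
\item $\{\ov I\mid I\subseteq[n]\}=\mathcal I$.
\end{enumerate}
Thus $F_I\mapsto\widehat\Phi(\widehat\Pi\setminus\Pi_{\ov I})$ is a bijection from the standard parabolic faces to the irreducible standard parabolic subsystems of $\widehat\Phi$ containing $\alpha_0$.
\end{mainthm}

The third theorem and its corollary, proved in Section \ref{sec:global}, describe the whole polytope.

\begin{mainthm}\label{C}
Every $W$-orbit of nonempty faces of $\PP$ contains exactly one standard parabolic face. The $f$-polynomial of $\PP$ is
$$\sum_{I\in\mathcal I}\,[W:W\la\Pi\setminus\Pi_{\partial I}\ra]\,t^{\,n-|I|}.$$
\end{mainthm}

\begin{cor*}
Let $\mathcal L_i$ be a set of representatives for $W/W\la\Pi\setminus\{\alpha_i\}\ra$. The inequalities
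$$(x,w\breve\omega_i)\le m_i\qquad(\{i\}\in\mathcal I,\ w\in\mathcal L_i)$$
form the minimal system of linear inequalities defining $\PP$.
\end{cor*}

The proofs in \cite{CM,LCL,Kh,DK} relate a face to its diagram by determining roots or weights that lie on the face. For this they use the affine root system, chains of weights and products of reflections along paths, or modules over Levi subalgebras. Stabilizers and conjugacy then require further arguments. We look instead at a single point, the barycenter $b_I$ of $V_I$. Lemma \ref{key} shows, by comparing signs in one scalar product, that
$$\theta-b_I=\sum_{k\in[n]\setminus\ov I}p_k\alpha_k,\qquad b_I=\sum_{i\in\partial I}q_i\breve\omega_i,\qquad\text{with all }p_k,q_i>0 .$$
The first expansion gives the coincidences among the $F_I$ and their dimensions. The second gives their stabilizers and separates their orbits. No root on the face other than $\theta$ has to be exhibited for this. We use no representation theory, no root strings, no connectedness of supports of roots, and no induction on rank or codimension. The group $W$ is used only through the textbook facts of Section \ref{sec:pre}, and $\widehat\Phi$ only to state the results in their original form.

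Several ingredients are not new. Moving a linear functional into the dominant chamber (Proposition \ref{faces}) is the classical first step in the study of weight polytopes. The bijection of Proposition \ref{affine} and the use of dominant barycenters to separate orbits come from \cite{CM}; dominant interior points play the latter role in \cite{DK}. The argument with the longest element in Proposition \ref{ideal} is that of \cite[Theorem 4.3]{LCL}. The points $b_I$ also occur as vertices of the dominant part of a weight polytope \cite{BJK,BGH}. The closest precedent of Lemma \ref{key} that we know is in \cite[Section 2]{BGH}, where both expansions are found for a regular highest weight, using the inverse Cartan matrix and the same sign computation. In that case $\partial I=I=\ov I$. Our contribution is to treat the singular case by a direct argument, and to derive the classification of the faces from it.

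\section{Preliminaries}\label{sec:pre}

We keep the notation of the Introduction and add the following.
\smallskip

\begin{tabular}{ll}
$[0,n]$ & the set of nodes $\{0,1,\dots,n\}$,\\
$s_i$ & the reflection in $\alpha_i$, for $i\in[n]$,\\
$G_I$ & the group $W\la\Pi\setminus\Pi_I\ra$, generated by the $s_j$ with $j\in[n]\setminus I$,\\
$a_0,a_1,\dots,a_n$ & the vectors $-\theta,\alpha_1,\dots,\alpha_n$ of $\mathcal E$,\\
$x\le y$ & $y-x$ is a nonnegative combination of simple roots.
\end{tabular}
\smallskip

A vector $x$ is \emph{dominant} if $(x,\alpha_i)\ge0$ for all $i\in[n]$. A subset of $\Phi^+$ is a \emph{dual order ideal} if it is closed upwards for $\le$. It is then called \emph{principal} if it has a minimum, and \emph{abelian} if no sum of two of its elements is a root. These conditions say that its root spaces span a principal abelian ideal of the standard Borel subalgebra. When there is only one root length, all roots are called long.

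The next two propositions list the standard results that we use.

\begin{pro}[{\cite[Ch.~VI, \S1]{Bou}, \cite[\S\S1.8, 1.12]{Hum}}]\label{std}\leavevmode
\begin{enumerate}
\item Distinct simple roots have nonpositive scalar product, and the Dynkin diagram is connected. The root $\theta$ is dominant, all $m_i$ are positive, and $\beta\le\theta$ for all $\beta\in\Phi$. The long roots form the orbit $W\theta$.
\item Every $W$-orbit in $\mathcal E$ contains exactly one dominant vector.
\item If $\Sigma\subseteq\Pi$ and $(x,\alpha)\ge0$ for all $\alpha\in\Sigma$, then the stabilizer of $x$ in $W\la\Sigma\ra$ is $W\la\Sigma\cap x^\perp\ra$.
\item For $\Sigma\subseteq\Pi$, the longest element of $W\la\Sigma\ra$ is an involution mapping $\Sigma$ onto $-\Sigma$.
\end{enumerate}
\end{pro}

From now on, faces are nonempty. They are the subsets of $\PP$ on which some linear functional, possibly zero, attains its maximum.

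\begin{pro}[{\cite[Lecture 2]{Z}}]\label{conv}
Each face $F$ of $\PP$ is the convex hull of $F\cap\Phi$, and its vertices are the vertices of $\PP$ lying in $F$. A strict inclusion of faces strictly increases dimension. A full-dimensional polytope has a unique minimal description by half-spaces, with one half-space for each facet.
\end{pro}

The affine root system is $\widehat\Phi=\Phi+\mathbb Z\delta$, where $\delta$ spans the kernel of the extended scalar product, and $\alpha_0=\delta-\theta$. For $\Sigma\subseteq\widehat\Pi$, the subsystem $\widehat\Phi(\Sigma)$ consists of the roots in the span of $\Sigma$; it is irreducible exactly when $\Sigma$ is connected in the extended Dynkin diagram. By Proposition \ref{std}(1), $(a_j,a_k)\le0$ for all $j\ne k$, and the nodes $j,k$ are adjacent exactly when this inequality is strict. The diagram is connected, since $\theta$ is not orthogonal to all of $\Pi$.

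We measure coordinates downwards from $\theta$. For $x\in\mathcal E$, put $d_0(x)=1$ and $d_i(x)=m_i-(x,\breve\omega_i)$ for $i\in[n]$, so that
\begin{equation}\label{coord}
x=\theta-\sum_{i=1}^n d_i(x)\alpha_i=-\sum_{k=0}^n d_k(x)a_k .
\end{equation}
The affine functions $d_k$ are nonnegative on $\Phi$, hence on $\PP$. For $x\in\PP$, let
$$D(x)=\{k\in[0,n]\mid d_k(x)>0\}.$$
Then $0\in D(x)$, and $x\in F_I$ if and only if $D(x)\cap I=\emptyset$. As $s_j$ changes only the coordinate $d_j$, the group $G_I$ permutes $V_I$.

\begin{lem}\label{sign}
Let $x\in\PP$ and $j\in[n]\setminus D(x)$. Then $(x,\alpha_j)\ge0$, with strict inequality if and only if $j$ is adjacent to a node of $D(x)$.
\end{lem}

\begin{proof}
By \eqref{coord}, $(x,\alpha_j)=\sum_{k\in D(x)}-d_k(x)(a_k,a_j)$. Each term is nonnegative, and is positive exactly when $k$ is adjacent to $j$.
\end{proof}

\section{Standard parabolic faces}

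In this section we prove Theorem \ref{A}.

\begin{pro}\label{faces}
Every $F_I$ is a face, and every face is $W$-conjugate to some $F_I$. The vertices of $\PP$ are the long roots.
\end{pro}

\begin{proof}
Let $y$ be dominant and $I=\{i\mid(\alpha_i,y)>0\}$; every $I$ arises in this way. By \eqref{coord},
$$(x,y)=(\theta,y)-\sum_{i\in I}d_i(x)(\alpha_i,y),$$
so $F_I$ is the subset of $\PP$ on which $(\,\cdot\,,y)$ is maximal. Since every vector is conjugate to a dominant one, the first sentence follows. All the $F_I$ contain $\theta$, and $F_{[n]}=\{\theta\}$, so the set of vertices is $W\theta$.
\end{proof}

\begin{pro}\label{ideal}
If $I\neq\emptyset$, then $V_I$ is a principal abelian dual order ideal of $\Phi^+$.
\end{pro}

\begin{proof}
Let $\beta\in V_I$. For $i\in I$, the coefficient of $\alpha_i$ in $\beta$ is $m_i>0$, the largest possible for a root. Hence $\beta$ is positive, every root above $\beta$ is in $V_I$, and the sum of two elements of $V_I$ is not a root. Let $u$ be the longest element of $G_I$. As $u\beta\in V_I$, the vector $u\beta-\theta$ is a nonpositive combination of $\Pi\setminus\Pi_I$. Applying $u$ gives $\beta-u\theta\ge0$. So $u\theta\in V_I$ is the minimum.
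\end{proof}

\begin{pro}\label{affine}
If $I\ne\emptyset$, then $\beta\mapsto\delta-\beta$ is a length-preserving bijection from $V_I$ to the set of positive roots in $\widehat\Phi(\widehat\Pi\setminus\Pi_I)\setminus\Phi(\Pi\setminus\Pi_I)$.
\end{pro}

\begin{proof}
The positive affine roots outside $\Phi$ are the vectors
$$k\delta-\beta=k\alpha_0+\sum_{i=1}^n\big((k-1)m_i+d_i(\beta)\big)\alpha_i\qquad(k\ge1,\ \beta\in\Phi).$$
The coefficients indexed by $I$ all vanish if and only if $k=1$ and $\beta\in V_I$. Lengths are preserved because $\delta$ is in the kernel of the form.
\end{proof}

\begin{pro}\label{vertices}
The vertices of $F_I$ are the long roots in $V_I$. They form the orbit $G_I\theta$, which has $[G_I:W\la(\Pi\setminus\Pi_I)\cap\theta^\perp\ra]$ elements.
\end{pro}

\begin{proof}
The first claim follows from Proposition \ref{faces}. In a $G_I$-orbit of long roots of $V_I$, choose $\gamma$ maximal for $\le$. Then $(\gamma,\alpha_j)\ge0$ for $j\notin I$, as otherwise $s_j\gamma>\gamma$. The same holds for $j\in I$, by Lemma \ref{sign}. So $\gamma$ is a dominant element of $W\theta$, and $\gamma=\theta$. The count follows from Proposition \ref{std}(3).
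\end{proof}

\section{Barycenters}\label{sec:bary}

For a face $F$, let $b(F)$ be the arithmetic mean of the roots in $F$, and put $b_I=b(F_I)$. An affine function that is nonnegative on $\PP$ vanishes at $b(F)$ if and only if it vanishes at all roots of $F$, that is, on $F$. Hence, for any two faces,
\begin{equation}\label{incl}
F\subseteq F'\iff b(F)\in F'.
\end{equation}
In particular, \emph{the map $F\mapsto b(F)$ is injective}. It clearly commutes with $W$.

The following lemma is the heart of the proof.

\begin{lem}\label{key}
Let $I\subseteq[n]$. Then:
\begin{enumerate}
\item $D(b_I)=S_I$;
\item $(b_I,\alpha_j)>0$ for $j\in\partial I$, and $(b_I,\alpha_j)=0$ for all other $j\in[n]$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b=b_I$ and $D=D(b)$, so that $0\in D$ and $D\cap I=\emptyset$. Since $G_I$ permutes $V_I$, it fixes $b$, and so
\begin{equation}\label{orth}
(b,\alpha_j)=0\qquad\text{for all }j\in[n]\setminus I .
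\end{equation}
By Lemma \ref{sign}, no node outside $D\cup I$ is adjacent to $D$. Thus $D$ is a union of connected components of $[0,n]\setminus I$, one of which is $S_I$. Let
$$z=\sum_{k\in D\setminus S_I}d_k(b)\,\alpha_k=-b-\sum_{k\in S_I}d_k(b)\,a_k .$$
The first expression shows that $z$ is orthogonal to $b$, by \eqref{orth}, and to each $a_k$ with $k\in S_I$, since distinct components are not adjacent. The second then gives $(z,z)=0$. As the simple roots are independent, $D=S_I$.

Part (2) now follows from \eqref{orth} if $j\in S_I$, and from Lemma \ref{sign} if $j\notin S_I$.
\end{proof}

\begin{exa}
Take $\Phi$ of type $B_5$ in the coordinates of \cite{Bou}, and $I=\{3,5\}$. Then $V_I=\{e_1+e_2,\ e_1+e_3,\ e_2+e_3\}$, and
$$b_I=\theta-\tfrac13\alpha_1-\tfrac23\alpha_2=\tfrac23\breve\omega_3 .$$
The two expansions display $S_I=\{0,1,2\}$ and $\partial I=\{3\}$.
\end{exa}

\begin{rem}\label{centroid}
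By \eqref{coord}, any point of $F_I$ fixed by $G_I$ is the orthogonal projection of $\theta$ onto $(\Pi\setminus\Pi_I)^\perp$. So $b_I$ is also the mean of the vertices of $F_I$ and the centroid of $F_I$: the possible meanings of ``barycenter'' agree.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{incl} and Lemma \ref{key}(1),
\begin{equation}\label{poset}
F_I\subseteq F_J\iff b_I\in F_J\iff S_I\cap J=\emptyset\iff S_I\subseteq S_J .
\end{equation}
Hence $F_J=F_I$ if and only if $S_I$ is the component of $0$ in $[0,n]\setminus J$. This means that $J$ avoids $S_I$ and contains all its outside neighbours, that is, $\partial I\subseteq J\subseteq\ov I$.

Every connected set of nodes containing $0$ equals $S_J$, where $J$ is its complement. So the sets $S_I$ are exactly the connected sets containing $0$. This gives (4) and, with \eqref{poset}, the final bijection.

For (1), the face $F_I=F_{\ov I}$ satisfies $|\ov I|$ independent affine equations, so $\dim F_I\le n-|\ov I|$. Build $S_I$ from $\{0\}$ by adding one adjacent node at a time. By \eqref{poset}, this yields a chain of faces ending at $F_I$ with $|S_I|-1=n-|\ov I|$ strict inclusions, which gives the opposite inequality.

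Since $b_I=\sum_j(b_I,\alpha_j)\breve\omega_j$, part (3) is Lemma \ref{key}(2). Finally, $F_I$ has the same stabilizer as the dominant vector $b_I$, so (2) follows from Lemma \ref{key}(2) and Proposition \ref{std}(3).
\end{proof}

\section{Global description of $\PP$}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{faces}, every orbit contains some $F_I$. If $wF_I=F_J$, then $wb_I=b_J$. Both barycenters are dominant, so $b_I=b_J$, and therefore $F_I=F_J$.

By Theorem \ref{B}, the faces $F_I$ with $I\in\mathcal I$ list the standard parabolic faces without repetition. Such a face has dimension $n-|I|$, and its orbit has $[W:W\la\Pi\setminus\Pi_{\partial I}\ra]$ elements. Summing over $\mathcal I$ gives the $f$-polynomial.
\end{proof}

\begin{proof}[Proof of the Corollary]
The polytope $\PP$ has dimension $n$. By Theorems \ref{B} and \ref{C}, the orbits of its facets are represented, once each, by the $F_{\{i\}}$ with $\{i\}\in\mathcal I$. For such $i$ we have $\partial\{i\}=\{i\}$, because the extended diagram is connected. Hence the faces $wF_{\{i\}}$, with $\{i\}\in\mathcal I$ and $w\in\mathcal L_i$, list the facets without repetition. The half-space of $wF_{\{i\}}$ is $(x,w\breve\omega_i)\le m_i$, and Proposition \ref{conv} concludes the proof.
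\end{proof}

\begin{rem}
The proofs of Theorems \ref{B} and \ref{C} use only that the polytope is the convex hull of a finite $W$-stable set with a dominant maximum for $\le$. They therefore apply to the convex hull of $W\lambda$ for any dominant $\lambda$. One replaces $\theta$ by $\lambda$, joins the node $0$ to the simple roots not orthogonal to $\lambda$, and reads ``irreducible'' as ``connected''. This recovers the classification of \cite{V,Ca}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJK} M. Besson, S. Jeralds, J. Kiers, \emph{Vertices of intersection polytopes and rays of generalized Kostka cones}, arXiv:2004.09711.

\bibitem{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{BGH} G. Burrull, T. Gui, H. Hu, \emph{Strongly dominant weight polytopes are cubes}, arXiv:2311.16022.

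\bibitem{Ca} W. A. Casselman, \emph{Geometric rationality of Satake compactifications}, in: Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9, Cambridge University Press, 1997, 81--103.

\bibitem{CM} P. Cellini, M. Marietti, \emph{Root polytopes and Borel subalgebras}, Int. Math. Res. Not. IMRN (2015); arXiv:1203.0756.

\bibitem{DK} G. Dhillon, A. Khare, \emph{Faces of highest weight modules and the universal Weyl polyhedron}, Adv. Math. 319 (2017); arXiv:1611.00114.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kh} A. Khare, \emph{Standard parabolic subsets of highest weight modules}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1409.4133.

\bibitem{LCL} Z. Li, Y. Cao, Z. Li, \emph{Cross-section lattices of $\mathcal J$-irreducible monoids and orbit structures of weight polytopes}, arXiv:1411.6140.

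\bibitem{S} I. Satake, \emph{On representations and compactifications of symmetric Riemannian spaces}, Ann. of Math. 71 (1960), 77--110.

\bibitem{V} E. B. Vinberg, \emph{On certain commutative subalgebras of a universal enveloping algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 3--25.

\bibitem{Z} G. M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
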